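# High-order entropy stable schemes for relativistic hydrodynamics with accuracy uniform in the Lorentz factor and the temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a very fast or very cold relativistic flow the pressure is an arbitrarily small fraction of the energy, and a conservative scheme can lose it in the truncation error. The usual remedy gives up energy conservation in such regions. We prove that this is unnecessary. For Synge-type equations of state, in up to three dimensions and for every even order $2k\ge4$, we construct a semi-discrete finite difference scheme that is conservative, entropy stable and constraint preserving for all admissible data. For smooth flows its relative errors in density, pressure and Lorentz factor are at most $C\Delta x^{2k}$. Neither $C$ nor the required resolution depends on the size of the Lorentz factor, the temperature or the density. We also prove that the entropy conservative schemes of Xu, Ding and Wu lock at large Lorentz factors, and that no explicit conservative finite-stencil scheme whose flux is differentiable at zero pressure is uniformly accurate. Finally, we give a time discretization that retains exact conservation, admissibility and the uniform estimate.

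## 1 Introduction

We study conservative schemes for special relativistic hydrodynamics (RHD) on the torus $\mathbb R^d/\mathbb Z^d$, $d\le3$. With the speed of light equal to one, the equations are
$$
\partial_tU+\sum_{i=1}^d\partial_iF_i(U)=0,\qquad 
U=\begin{pmatrix}D\\ m\\ E\end{pmatrix}=\begin{pmatrix}\rho\gamma\\ rv\\ r-p\end{pmatrix},\qquad 
F_i=\begin{pmatrix}Dv_i\\ v_im+p\mathbf e_i\\ m_i\end{pmatrix}.\tag{1.1}
$$
Here $\rho,v,p$ are the rest-mass density, velocity and pressure, $\gamma=(1-|v|^2)^{-1/2}$, and $r=\rho h\gamma^2$.

The enthalpy is given by a Synge-type equation of state (EOS), $h=1+e(\theta)+\theta$ with $\theta=p/\rho$. The sound speed satisfies $c_s^2=\theta(1+e')/(he')$. We assume that $e$ is smooth and that, for some $c_0>0$,
$$
e(0^+)=0,\qquad e'\ge c_0,\qquad c_s^2\le1-c_0,\qquad \sup_{\theta>0}\big|(\theta\partial_\theta)^le'\big|<\infty\quad(l\ge0).\tag{1.2}
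$$
This covers the ideal EOS with adiabatic index in $(1,2)$, the Synge EOS, and the RC, IP and TM approximations considered in [1]. Each of them has $e'>0$ and $c_s<1$, and the uniform bounds follow from their expansions at $\theta=0$ and $\theta=\infty$.

The parameter of interest is
$$
\varepsilon=\sqrt{p/r}=\sqrt{\theta/h}\,/\gamma ,
$$
which tends to zero both as $\gamma\to\infty$ and as $\theta\to0$. A relative error in $E$ is amplified by about $\varepsilon^{-2}$ when the pressure is recovered.

The difficulty of ultra-relativistic computation was discussed by Norman and Winkler [2]. Its cold counterpart is the high Mach number problem of computational astrophysics. The standard response is to evolve an additional entropy or internal energy and to let it override the total energy in cold regions [3, 4]. Current relativistic codes still use such switches [5]. Another response is to work in a moving frame [6].

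Entropy conservative (EC) and entropy stable (ES) schemes go back to Tadmor [7], with high-order versions in [8, 9]. They were developed for RHD with the ideal EOS in [10], among other works, and for Synge-type EOSs by Xu, Ding and Wu [1]. Xu and Wu [11] recently obtained fully discrete schemes that are both ES and constraint preserving. Error estimates for smooth solutions of EC and ES schemes were proved by Ranocha [12] and by Chen, Liu and Shu [13]. Such estimates use bounds on the entropy Hessian, and these bounds degenerate as $\varepsilon\to0$. We know of no previous error estimate for a conservative fixed-grid scheme that controls the relative pressure error uniformly in this limit.

There are three obstacles.

- Every term of the size of $E$ must cancel exactly in the discrete pressure equation.
- The limit system is only weakly hyperbolic, so bounded lower-order terms can destroy uniform stability.
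- Time stepping must respect the same cancellation.

Our results are as follows.

- **Main result (Theorems 4 and 5).** We construct conservative, ES, constraint-preserving schemes satisfying
$$
\big\|(\ln\rho,\ln p,\ln\gamma,v)_{\rm numerical}-(\ln\rho,\ln p,\ln\gamma,v)_{\rm exact}\big\|_{\ell^2}\le C\Delta x^{2k}.
$$
The constant depends on the solution only through the final time and bounds on the *derivatives* of these quantities. Theorem 1 shows that such bounds propagate from the data for a time independent of $\varepsilon$.
- **Limits of existing designs (Theorems 2 and 6).** The EC schemes of [1] have an error of order one when $\gamma\Delta x\gg1$. Explicit conservative finite-stencil schemes whose flux is differentiable at zero pressure fail in one step on sufficiently cold data.
- **Time discretization (Theorem 7).** A Runge–Kutta step followed by an energy repair is exactly conservative, preserves the constraints and satisfies the same estimate.

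Several ingredients have precedents. The thermodynamic averages are those of [1]. The new flux plays the role of the Newtonian kinetic energy preserving fluxes of Jameson [14] and Chandrashekar [15]. The three-point exchange of Section 3.2 has the algebraic form of the conservative noise of Basile, Bernardin and Olla [16]. Theorem 6 uses the algebraic fact behind Meyer's no-go lemma [17]. The energy repair is related to relaxation Runge–Kutta methods [18].

Section 2 analyzes the equations, Section 3 constructs the schemes, and Section 4 proves the error estimate. Section 5 treats time stepping, and Section 6 concludes.

## 2 Uniform analysis of the RHD equations

### 2.1 Entropy and admissible states

We use the following results of [1]. With $S=-\ln\rho+\int^\theta e'(x)x^{-1}dx$, the function $\eta=-DS$ is a strictly convex entropy. Its entropy variables and potentials are
$$
W=\theta^{-1}(h-\theta S,\ \gamma v,\ -\gamma),\qquad \psi_i=\rho\gamma v_i,
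$$
and
$$
p\,dS=dE-v\cdot dm-(h/\gamma)\,dD.\tag{2.1}
$$
By Wu and Tang [19], the states with $\rho>0$, $p>0$, $|v|<1$ correspond bijectively to the convex cone
$$
\mathcal G=\{D>0,\ q>0\},\qquad q=E-\sqrt{D^2+|m|^2},
$$
and all characteristic speeds lie in $[-1,1]$.

We describe a state by
$$
Z=(n,g,P,S),\qquad n=(1/\gamma,v)\in\mathbb R^{d+1},\qquad g=\ln\gamma,\qquad P=\ln p .
$$
Vectors in $\mathbb R^{d+1}$ have components $0,\dots,d$, so $n^0=1/\gamma$. The physical states form the manifold $\mathcal M=\{|n|=1,\ n^0=\exp(-g)\}$. Put
$$
\tau=\theta/h,\qquad \Gamma_1=(1+e')/e',\qquad \kappa=(\Gamma_1^{-1}-\tau|v|^2)^{-1}=\Gamma_1/(1-c_s^2|v|^2).
$$

The function $f(\theta)=h^2-2h\theta-1$ satisfies $f(0^+)=0$ and $f'=2he'(1-c_s^2)$. By (1.2), $f$ is comparable to $\theta h$. In particular $\tau<1/2$ and $E\ge r/2$. From $q=(D^2f+p^2)/(E+\sqrt{D^2+|m|^2})$ we get
$$
q\le Cp,\qquad |d\ln q|\le C|dZ|.\tag{2.2}
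$$
We also need the splitting property of [19],
$$
U\pm F_i(U)\in\overline{\mathcal G}.\tag{2.3}
$$
To check it, let $s=1\pm v_i\ge1/(2\gamma^2)$. Then $U\pm F_i=(sD,\ sm\pm p\mathbf e_i,\ sr-p)$. Here $sr>p$, and $(sr-p)^2-|sm\pm p\mathbf e_i|^2-s^2D^2=s^2D^2f\ge0$.

### 2.2 Tame functions

**Definition.** Let $\mathcal Z$ be the convex set $\{|n|\le1,\ g\ge0\}\subset\mathbb R^{d+4}$. A function of finitely many physical states is *tame* if it extends to a smooth function of points $Z_a\in\mathcal Z$ that is bounded, together with each of its derivatives, on every set $\{\max_{a,b}|Z_a-Z_b|\le R\}$.

Thus tame bounds do not depend on the sizes of $\gamma$, $\theta$ and $\rho$. We have
$$
dP+dS=(1+e')\,d\ln\theta,\qquad dh=\theta(dP+dS).
$$
Hence the logarithms of $\rho,\theta,h,\gamma,r,\tau,\varepsilon$ have bounded derivatives of all positive orders. The ratio of two values of any one of these quantities is therefore tame. So are $1/\gamma$, $1/h$, $\sqrt\tau$, $\varepsilon$, $e/\theta$, $e'$, $\Gamma_1^{\pm1}$, $\kappa$ and $(h_a-h_b)/\theta_a$.

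We write $\mathcal T$ for an unspecified tame function. The class $\varepsilon\mathcal T$ is closed under differentiation and contains $(\tau/\gamma)\mathcal T$.

**Lemma 1.** *A tame function that vanishes when all its states coincide is a linear form in the differences $Z_a-Z_b$ with tame coefficients. If its first derivatives along $\mathcal M$ vanish there too, it is a quadratic form in these differences with tame coefficients.*

*Proof.* Apply Taylor's formula in $\mathcal Z$ about one of the states, $Z$. For the second assertion we must show that the normal component of a difference $\delta Z$ of physical states is quadratic.

The normal space at $Z$ is spanned by $(n,0,0,0)$ and $(\mathbf e_0,n^0,0,0)$, whose Gram determinant is $1$. The products of these vectors with $\delta Z$ are $-\frac12|\delta n|^2$ and $n^0(\exp(-\delta g)-1+\delta g)$. Both are tame quadratic forms. ∎

### 2.3 Uniform symmetrization

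Let $\Pi=I-nn^\top$ and $\pi_i=\Pi\mathbf e_i$ for $0\le i\le d$. Define the weighted variation
$$
\Xi\,dZ=(dn,\ \varepsilon\,dP,\ \varepsilon\,dS).
$$
For vectors $\xi=(\xi_n,\xi_P,\xi_S)$ define the tame matrices
$$
H=\begin{pmatrix}I&-\sqrt\tau\,\pi_0&0\\-\sqrt\tau\,\pi_0^\top&\Gamma_1^{-1}&0\\0&0&1\end{pmatrix},\qquad 
K_i=\begin{pmatrix}0&\pi_i&0\\ \pi_i^\top&0&0\\0&0&0\end{pmatrix},\qquad 
J\xi=\Pi\xi_n+\sqrt\tau\,\xi_P\mathbf e_0 .
$$
Since $|\pi_0|=|v|$, the Schur complement of the first block of $H$ is $\operatorname{diag}(\kappa^{-1},1)$. So $H$ is uniformly positive definite.

**Lemma 2.** *For a variation of a physical state, put $\mathfrak d=dD/D$ and $\zeta=(h\,dD,dm)/r$, so that $\mathfrak d=\gamma\zeta^0$. Then $dZ=\mathcal C(\mathfrak d,\zeta,dS)$, where $\mathcal C$ is the linear map with tame coefficients given by*
$$
\begin{aligned}
dP&=\kappa\big[2\mathfrak d-n\cdot\zeta+\big(\tau|v|^2+(1+e')^{-1}\big)dS\big],\\
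dg&=n\cdot\zeta-\mathfrak d-\tau|v|^2(dP+dS),\\
dn&=\Pi\zeta+\varepsilon\sqrt\tau\,\pi_0\,(dP+dS).
\end{aligned}\tag{2.4}
$$
*If $dS=0$, then $H\,\Xi\,dZ=J^\top\zeta$.*

*Proof.* Differentiate $rn=(hD,m)$ and apply $\Pi$. This gives the third line, because $D\theta/r=\varepsilon\sqrt\tau$. The second line follows from $dg=-\gamma\,dn^0$. The first follows from
$$
\mathfrak d=dg+d\ln\rho=dg+\Gamma_1^{-1}dP-(1+e')^{-1}dS .
$$
Let $dS=0$. The first block of $H\Xi\,dZ$ is $\Pi\zeta$. The second is $\varepsilon(dg+\Gamma_1^{-1}dP)=\varepsilon\mathfrak d=\sqrt\tau\,\zeta^0$. ∎

Let $\mathcal D=\partial_t+v\cdot\nabla$. Smooth solutions satisfy $\mathcal DD=-D\operatorname{div}v$, $\mathcal Dm=-m\operatorname{div}v-\nabla p$ and $\mathcal DS=0$. Since $\pi_i\cdot\partial_in=\partial_iv_i$, Lemma 2 turns these equations into
$$
\partial_tZ+\sum_iA_i\partial_iZ=0,\qquad A_i=v_iI+C_i\Xi,\tag{2.5}
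$$
where $C_i\xi=\mathcal C\big(\pi_i\cdot\xi_n,\ (\pi_i\cdot\xi_n)n+\varepsilon\xi_P\mathbf e_i,\ 0\big)$. The lemma also gives
$$
H\,\Xi\,C_i=\varepsilon K_i .\tag{2.6}
$$
The $n$-rows of $C_i$ are of class $\varepsilon\mathcal T$, and we extend them to $\mathcal Z$ in that form.

### 2.4 Uniform existence time

**Theorem 1.** *Let $s\ge4$. Suppose that smooth initial data satisfy $|\partial_x^\beta Z|\le B_0$ for $1\le|\beta|\le s+3$. There are $T,B>0$, depending only on $s$, $B_0$ and the EOS, such that the smooth solution exists on $[0,T]$ and*
$$
|\partial_x^\beta Z|\le B\qquad(1\le|\beta|\le s).\tag{2.7}
$$

*Proof.* The system is symmetrizable. A smooth solution therefore exists locally, and it continues while its values remain in a compact set and its gradient remains bounded [20]. Put $\xi^\beta=\Xi\partial^\beta Z$ and
$$
Y=\sum_{1\le|\beta|\le s+2}\|\partial^\beta Z\|_{L^2}^2+\sum_{|\beta|=s+3}\int\xi^\beta\cdot H\xi^\beta\,dx .
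$$
Suppose that $Y\le Y(0)+1$. Then (2.7) holds by Sobolev embedding, and $\partial_tZ$ is bounded by (2.5). For $|\beta|=s+3$, both $\partial^\beta n$ and $\varepsilon\partial^\beta Z$ are bounded in $L^2$. For the component $g$ this follows by differentiating $n^0=\exp(-g)$ and using $\varepsilon=\sqrt\tau\,n^0$.

Differentiate (2.5). In each resulting product of derivatives, at most one factor has order greater than $s$. For $|\beta|\le s+2$, the only derivatives of order $s+3$ outside the transport term occur in $C_i\Xi\partial_i\partial^\beta Z$. Hence $\mathcal D\partial^\beta Z$ is bounded in $L^2$. For $|\beta|=s+3$, (2.6) gives
$$
H\mathcal D\xi^\beta+\varepsilon\sum_iK_i\partial_i\xi^\beta=R^\beta .
$$
Every derivative of order $s+3$ in $R^\beta$ either falls on $n$ or carries a factor $\varepsilon$. So $R^\beta$ is bounded in $L^2$.

Integration by parts yields $Y'\le C$. The assumed bound therefore persists for a time depending only on $s$, $B_0$ and the EOS. ∎

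For example, fix smooth functions $a\ge2$ and $b>0$ and a smooth unit vector field $u$. Take $\rho=1$, $\gamma=\gamma_*a$, $\theta=\theta_*b$ and $v=(1-\gamma^{-2})^{1/2}u$. Then $B_0$ is independent of $\gamma_*\ge1$ and $\theta_*>0$.

## 3 Entropy stable schemes

The unknowns are point values on a uniform grid with $\Delta x=1/N$ and $N>4k$. We use the weights of [8], determined by
$$
\sum_{l=1}^kl\alpha_l=1,\qquad\sum_{l=1}^kl^{2s-1}\alpha_l=0\quad(2\le s\le k).\tag{3.1}
$$
For two states $L,R$, write $[\![a]\!]=a_R-a_L$ and $\{a\}=(a_L+a_R)/2$.

### 3.1 Two-point entropy conservative flux

With $\beta=1/\theta$, the averages of [1] are
$$
\hat\rho=\frac{[\![\rho]\!]}{[\![\ln\rho]\!]},\qquad \hat p=\frac{\{\rho\}}{\{\beta\}},\qquad \hat e=\int_0^1e\Big(\frac1{\beta_L+s[\![\beta]\!]}\Big)ds,\qquad \hat w=\hat p+\hat\rho(1+\hat e).
$$
The ratios $\hat\rho/\rho_L$, $\hat p/p_L$, $\hat e/\theta_L$ and $\hat w/(\rho_Lh_L)$ are tame.

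The flux of [1], written there for $d\le2$, is
$$
\widetilde F_i=\Big(\hat\rho\{\gamma v_i\},\ \ \tilde w\{\gamma v_i\}\{\gamma v\}+\hat p\,\mathbf e_i,\ \ \tilde w\{\gamma v_i\}\{\gamma\}\Big),\qquad \tilde w=\frac{\hat w}{\{\gamma\}^2-|\{\gamma v\}|^2}.
$$
The associated EC scheme of order $2k$ is
$$
\Delta x\,\dot U_j=-\sum_{i,l}\alpha_l\big[\widetilde F_i(U_j,U_{j+l\mathbf e_i})-\widetilde F_i(U_{j-l\mathbf e_i},U_j)\big].
$$
The denominator of $\tilde w$ is large when neighboring velocities differ in direction by much more than $1/\gamma$. This stops the transport of momentum.

**Theorem 2.** *Let $d=3$ and $\gamma\ge2$. Consider the exact solution with constant $\rho,p,\gamma$ and*
$$
v_1=\tfrac12,\qquad v_2+\mathrm iv_3=b\exp\big(2\pi\mathrm i(x_1-t/2)\big),\qquad b^2=\tfrac34-\gamma^{-2}.
$$
*It satisfies (2.7) uniformly in $\gamma$. For every $k$ and every fixed grid, the velocity error of the above scheme at $t=1$ tends to $\sqrt3$ at each node as $\gamma\to\infty$.*

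*Proof.* For a grid wave of this form, the fluxes of $D$, $m_1$ and $E$ do not depend on the node. For a pair of nodes $l$ cells apart in the direction $x_1$, the denominator of $\tilde w$ is $1+\gamma^2b^2\sin^2(\pi l\Delta x)$. Substitution shows that the numerical solution is the same wave, with the speed $1/2$ replaced by
$$
\frac12\sum_l\frac{\alpha_l\sin(2\pi l\Delta x)}{2\pi\Delta x\,\big(1+\gamma^2b^2\sin^2(\pi l\Delta x)\big)}=O\big((\gamma\Delta x)^{-2}\big).
$$
At $t=1$ the exact wave has changed sign, so the error tends to $\lim2b=\sqrt3$. ∎

We use instead the following flux.

**Theorem 3.** *Let $\hat r=\hat w\gamma_L\gamma_R$. The flux*
$$
F_i^*=\Big(\hat\rho\{\gamma v_i\},\ \ \hat r\Big[\frac{v_{i,L}v_R+v_{i,R}v_L}2+\frac{|[\![n]\!]|^2}4\mathbf e_i\Big]+\hat p\,\mathbf e_i,\ \ \hat r\{v_i\}\Big)\tag{3.2}
$$
*is symmetric and consistent, and it satisfies $[\![W]\!]\cdot F_i^*=[\![\psi_i]\!]$. Moreover, for $x\in\{L,R\}$,*
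$$
\nabla_US(U_x)\cdot F_i^*=\frac{\big(\hat p+\hat\rho(\hat e-e(\theta_x)-\theta_x)\big)\{\gamma v_i\}-\hat p\,\gamma_xv_{i,x}}{p_x\gamma_x}.\tag{3.3}
$$

*Proof.* Symmetry and consistency are immediate. Denote the components of $F_i^*$ by $F^D,F^m,F^E$. Using $\frac12|[\![n]\!]|^2=1-v_L\cdot v_R-(\gamma_L\gamma_R)^{-1}$, we find
$$
\gamma_x(F^E-v_x\cdot F^m)=\hat w\{\gamma v_i\}-\hat p\,\gamma_xv_{i,x}.\tag{3.4}
$$
Together with (2.1), this gives (3.3).

The first entropy variable satisfies $dW_1=(1+e)\,d\beta+d\ln\rho$. Hence $[\![W_1]\!]=(1+\hat e)[\![\beta]\!]+[\![\ln\rho]\!]$. By (3.4),
$$
\begin{aligned}
[\![W]\!]\cdot F_i^*&=\big(\hat\rho[\![W_1]\!]-\hat w[\![\beta]\!]\big)\{\gamma v_i\}+\hat p\,[\![\beta\gamma v_i]\!]\\
&=[\![\rho]\!]\{\gamma v_i\}+\{\rho\}[\![\gamma v_i]\!]=[\![\psi_i]\!].\qquad∎
\end{aligned}
$$

The right side of (3.3) is tame, although the individual terms coming from (2.1) have size $\varepsilon^{-2}$. This is the exact cancellation that we need.

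### 3.2 Three-point exchange

For three equally spaced nodes $a,b,c$, in this order along the direction $i$, put
$$
w_x=\Big(\frac{h_x+\theta_x(S_b-S_x)}{h_b\gamma_x},\ v_x\Big),\qquad x\in\{a,b,c\},
$$
and
$$
y_a=\tfrac14m_{i,b}(w_c-w_b),\qquad y_b=\tfrac14m_{i,b}(w_a-w_c),\qquad y_c=\tfrac14m_{i,b}(w_b-w_a).
$$
Define increments $G_x=(G_x^D,G_x^m,G_x^E)$ by
$$
(h_bG_x^D,\ G_x^m)=y_x,\qquad G_x^E=w_x\cdot y_x .
$$
Direct summation and (2.1) give
$$
\sum_xG_x=0,\qquad \nabla_US(U_x)\cdot G_x=\frac{(S_b-S_x)G_x^D}{D_x},\qquad W_x\cdot G_x=-S_bG_x^D.\tag{3.5}
$$
Thus the exchange conserves mass, momentum, energy and entropy. Its purpose is uniform stability, as explained after Lemma 4.

**Lemma 3.** *Let $Y$ be the increment $F_i^*$ or $G_x$ at a node $x$. Then $Y^D/D_x$, $Y^m/r_x$ and $\nabla_US(U_x)\cdot Y$ are tame. If $h$ and $r$ are evaluated at any reference state, then*
$$
\begin{aligned}
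(hF^D,F^m)&=\big(\{m_i\}+r\,\mathcal T[\![Z]\!][\![Z]\!]\big)\{n\}+r\,\mathcal T[\![n]\!][\![n]\!]+r\varepsilon\mathcal T,\\
(hG_a^D,G_a^m)&=\tfrac14m_{i,b}(n_c-n_b)+r\varepsilon\mathcal T .
\end{aligned}\tag{3.6}
$$
*The formulas for $G_b$ and $G_c$ follow by permuting $a,b,c$ cyclically in $n_c-n_b$. Expressions such as $\mathcal T[\![Z]\!][\![Z]\!]$ denote quadratic forms with tame coefficients.*

*Proof.* Tameness follows from (3.2), (3.3), (3.5) and the fact that $\gamma_b w_x^0$ is tame.

We have $\hat w-h\hat\rho=p\mathcal T$ and $\hat p=r\varepsilon^2\mathcal T$. Hence, up to $r\varepsilon\mathcal T$, the vector $(hF^D,F^m)$ equals
$$
\hat r\Big(\tfrac12(v_{i,L}n_R+v_{i,R}n_L)+\tfrac14|[\![n]\!]|^2\mathbf e_i\Big)=\hat r\{v_i\}\{n\}+r\,\mathcal T[\![n]\!][\![n]\!].
$$
The function $(\hat r\{v_i\}-\{m_i\})/r$ is tame, is symmetric in $L,R$, and vanishes when they coincide. By Lemma 1 it is quadratic in $[\![Z]\!]$. The second formula follows from $w_x-n_x=(\tau/\gamma)\mathcal T$ and $h/h_b-1=\tau\mathcal T$. ∎

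### 3.3 High-order entropy stable schemes

Fix $\delta\in(0,1]$, which may depend on $\Delta x$. For a pair of states set
$$
\chi=\min\big\{1,\ \max\{0,\ |[\![Z]\!]|/\delta-1\}\big\}.
$$
Let $\nu$ be any locally Lipschitz function of the pair with
$$
0\le\nu\le\varepsilon_L\varepsilon_R\min\{1,|[\![Z]\!]|\}^{2k+1}.
$$
The upper bound itself gives a scheme that dissipates entropy at every nonzero jump.

**The scheme.** The quantity $\Delta x\,\dot U_j$ is the sum of the following contributions, taken over $1\le i\le d$ and $1\le l\le k$.

- Each pair $(L,R)=(j',j'+l\mathbf e_i)$ contributes $-\mathcal F$ at $L$ and $+\mathcal F$ at $R$, where
$$
\mathcal F=\alpha_l\big[(1-\chi)F_i^*+\chi\{F_i\}\big]-\tfrac12|\alpha_l|(\chi+\nu)[\![U]\!].\tag{3.7}
$$
- Each triple $(a,b,c)=(j'-l\mathbf e_i,\ j',\ j'+l\mathbf e_i)$ contributes $\alpha_l(1-\chi_{ab})(1-\chi_{bc})G_x$ at its node $x$.

The scheme has no unknown other than $U$. Its stencil has $4k+1$ points in each direction.

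**Theorem 4.** *The scheme is in conservation form with a consistent flux. For all initial values in $\mathcal G$ it has a unique solution for all $t\ge0$, and this solution remains in $\mathcal G$. It satisfies*
$$
\frac d{dt}\eta(U_j)+\frac1{\Delta x}\sum_i\big(\widehat Q_{i,j+\mathbf e_i/2}-\widehat Q_{i,j-\mathbf e_i/2}\big)\le0
$$
*with numerical entropy fluxes consistent with $-DSv_i$.*

*Proof.* **Conservation.** Every interaction involves nodes on one grid line, and its contributions sum to zero. They can therefore be written as fluxes through the intervening faces. For equal states, $G_x=0$ and $\mathcal F=\alpha_lF_i$. Consistency follows from (3.1).

**Entropy.** The range of $W$ is the product of $\mathbb R$ with a convex cone. Along the segment $W_L+s[\![W]\!]$, let $\varphi(s)=[\![W]\!]\cdot F_i$. Since the wave speeds are at most one, $|\varphi'|\le[\![W]\!]\cdot dU/ds$. Therefore
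$$
\big|[\![W]\!]\cdot\{F_i\}-[\![\psi_i]\!]\big|=\Big|\int_0^1(s-\tfrac12)\varphi'(s)\,ds\Big|\le\tfrac12[\![W]\!]\cdot[\![U]\!].
$$
With Theorem 3, this gives $\mathcal P:=[\![W]\!]\cdot\mathcal F-\alpha_l[\![\psi_i]\!]\le0$.

Put $Q=\{W\}\cdot\mathcal F-\alpha_l\{\psi_i\}$. The pair contributes
$$
-Q-\alpha_l\psi_{i,L}+\mathcal P/2\quad\text{at }L,\qquad Q+\alpha_l\psi_{i,R}+\mathcal P/2\quad\text{at }R
$$
to $\Delta x\,\dot\eta$. The terms in $\psi_i$ cancel at each node. By (3.5), the entropy contributions of a triple sum to zero, and they vanish for equal states. This proves the inequality with consistent fluxes.

**Admissibility.** The right side of the scheme is locally Lipschitz on $\mathcal G$. Terms containing $F_i^*$ or $G_x$ are present only when the jumps in their pairs are at most $2$. By Lemmas 2 and 3 and (2.2), they contribute at most $C/\Delta x$ to the absolute rates of change of $\ln D_j$ and $\ln q_j$.

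Let $s=\operatorname{sign}\alpha_l$. The remaining contribution of a pair at $L$ is
$$
\tfrac12|\alpha_l|\Big(\chi\big[(U_R-sF_{i,R})+(U_L-sF_{i,L})-2U_L\big]+\nu(U_R-U_L)\Big),\tag{3.8}
$$
and the contribution at $R$ is analogous. By (2.3), this is an element of $\overline{\mathcal G}$ minus a bounded multiple of $U_L$.

The function $q$ is concave and homogeneous of degree one. Hence $\nabla q(U)\cdot U=q(U)$, and $\nabla q(U)\cdot U'\ge0$ for $U'\in\overline{\mathcal G}$. It follows that
$$
\dot D_j\ge-CD_j/\Delta x,\qquad \dot q_j\ge-Cq_j/\Delta x .
$$
Since $\sum_jE_j$ is constant, the solution stays in a compact subset of $\mathcal G$ on bounded time intervals. ∎

## 4 Uniform error estimates

### 4.1 Structure of the discrete equations

When $\chi=\nu=0$, Lemmas 2 and 3 put the scheme in the form
$$
\dot Z_j=\frac1{\Delta x}\sum_{i,l}\alpha_l\,\Phi_i(Z_{j-2l\mathbf e_i},Z_{j-l\mathbf e_i},Z_j,Z_{j+l\mathbf e_i},Z_{j+2l\mathbf e_i}).\tag{4.1}
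$$
The functions $\Phi_i$ are tame, and they change sign when the order of their five arguments is reversed.

Define tame matrices $M_i$ by
$$
M_i\,dZ=v_i\,\mathcal C(\omega,\ J\Xi\,dZ,\ 0),\qquad\omega=\tau\,dP-dg .
$$
Their $n$-rows have the form $v_i\Pi\,dn+\varepsilon\mathcal T\,dZ$. For $dZ$ tangent to $\mathcal M$ we have $\omega=\gamma(J\Xi\,dZ)^0$. Lemma 2 then gives
$$
H\,\Xi M_i\,dZ=v_iJ^\top J\,\Xi\,dZ\qquad\text{for tangent }dZ.\tag{4.2}
$$

**Lemma 4.** *For physical states $Z_{-2},\dots,Z_2$,*
$$
\Phi_i=-A_i(Z_0)\frac{Z_1-Z_{-1}}2+M_i(Z_0)\frac{Z_2-2Z_1+2Z_{-1}-Z_{-2}}4+\mathcal Q_i,\tag{4.3}
$$
*where $\mathcal Q_i$ is a tame quadratic form in the differences of the states. Its $n$-component is a sum of terms of the four types*
$$
\varepsilon\mathcal T\,\Delta Z\,\Delta Z,\qquad\mathcal T\,\Delta n\,\Delta n,\qquad\mathcal T\,\Delta Z\,\Delta^2n,\qquad\mathcal T\,\Delta Z\,\Delta Z\,\Delta Z.\tag{4.4}
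$$
*Here $\Delta$ denotes a difference of two values, and $\Delta^2n$ denotes $n_{a+1}-2n_a+n_{a-1}$ with $a=\pm1$.*

*Proof.* Linearize along $\mathcal M$ at a constant state. Because $F_i^*$ is symmetric and consistent, the pairs give the first term of (4.3).

Within a triple, the linearization of $w_x-w_{x'}$ is $J\Xi(dZ_x-dZ_{x'})$. The three triples containing node $0$ therefore give $dS=0$ and
$$
\zeta=\tfrac14v_iJ\Xi(dZ_2-2dZ_1+2dZ_{-1}-dZ_{-2}).
$$
This is the second term of (4.3). By Lemma 1, $\mathcal Q_i$ is quadratic.

For the $n$-component, write $\phi_a=m_{i,a}$, and evaluate $\Pi$ and $r$ at $Z_0$. Use (2.4), (3.6) and $\Pi n_0=0$. Up to a term $\varepsilon\mathcal T$ and terms of the second and fourth types,
$$
\begin{aligned}
4r\,\Phi_i^n={}&\Pi\big[-(\phi_0+\phi_1)(n_1-n_0)-(\phi_0+\phi_{-1})(n_0-n_{-1})\\
&\quad+\phi_1(n_2-n_1)-\phi_0(n_1-n_{-1})+\phi_{-1}(n_{-1}-n_{-2})\big]\\
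={}&\Pi\big[-2\phi_0(n_1-n_{-1})+\phi_1(n_2-2n_1+n_0)-\phi_{-1}(n_0-2n_{-1}+n_{-2})\big].
\end{aligned}
$$
Now $\phi_{\pm1}/r=v_i+\mathcal T\Delta Z$, and $(I-\Pi)(n_1-n_{-1})$ is of the second type. Hence $\mathcal Q_i^n$ consists of terms of the last three types and a remainder $\varepsilon\Psi$ with $\Psi$ tame.

All the other terms vanish to second order at constant states, so $\Psi$ does too. By Lemma 1, $\varepsilon\Psi$ is of the first type. ∎

**Remark.** The list (4.4) contains no general term $\mathcal T\Delta Z\Delta n$. The pairs alone produce such terms. Through them, grid-scale density errors force the velocity, whose gradient in turn forces the density. The triples remove this feedback. This is a discrete analogue of the Levi condition for weakly hyperbolic equations.

### 4.2 Convergence

Let $\|f\|^2=\Delta x^d\sum_j|f_j|^2$.

**Theorem 5.** *Let $k\ge2$. Let $\bar Z$ be a smooth solution on $[0,T]$ satisfying (2.7) with $s=2k+2$. There are $c,C>0$, depending only on $k$, $B$, $T$ and the EOS, with the following property. If $\Delta x\le c\delta$ and the scheme starts from the point values of $\bar Z$, then for $0\le t\le T$,*
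$$
\|Z-\bar Z\|\le C\Delta x^{2k},\qquad\max_j|Z_j-\bar Z_j|\le C\Delta x^{2k-d/2}.
$$
*The same bounds hold for the errors in $\ln\rho$ and $\ln\theta$.*

*Proof.* Put $z=Z-\bar Z$ and $\xi=\Xi z$. Matrices and coefficients are evaluated at $\bar Z$. Let $\nabla_i$ be the forward difference quotient, and set
$$
\|f\|_1^2=\|f\|^2+\sum_i\|\nabla_if\|^2,\qquad\mathcal N=\|\xi\|_1+\|z\|.
$$
We work on a time interval on which
$$
\max_j|z_j|\le\Delta x^2.\tag{4.5}
$$
All jumps are then $O(\Delta x)$, so $\chi=0$ if $c$ is small.

Call a grid function $f$ *controlled* if $\|f\|_1\le C(\mathcal N+\Delta x^{2k})$. Call it *weakly controlled* if this bound holds for $\|f\|$. Both classes are stable under shifts and under multiplication by uniformly Lipschitz functions.

Since $\|f\|_1\le C\|f\|/\Delta x$, every function of size $O(\Delta x|z|)$ or $O(\Delta x^{2k+1})$ is controlled. Here $|z|$ may be taken over the stencil. By (4.5), this includes all terms $O(|z|^2/\Delta x)$. The component $z_n$ is controlled. So is $\varepsilon z$, because $\varepsilon z_g=-\sqrt\tau\,z_n^0+O(|z|^2)$.

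**Step 1: the error equation.** Define the skew-adjoint difference operators
$$
\begin{aligned}
\mathsf D_if_j&=\sum_l\frac{\alpha_l}{2\Delta x}\big(f_{j+l\mathbf e_i}-f_{j-l\mathbf e_i}\big),\\
\mathsf T_if_j&=\sum_l\frac{\alpha_l}{4\Delta x}\big(f_{j+2l\mathbf e_i}-2f_{j+l\mathbf e_i}+2f_{j-l\mathbf e_i}-f_{j-2l\mathbf e_i}\big).
\end{aligned}
$$
We claim that
$$
\dot z=\sum_i\big(-A_i\mathsf D_iz+M_i\mathsf T_iz\big)+R,\tag{4.6}
$$
where $R$ is weakly controlled and $\Xi R$ is controlled. There are three contributions to $R$.

The first is the truncation error of (4.1). The function
$$
s\mapsto\Phi_i\big(\bar Z(x-2s\mathbf e_i),\dots,\bar Z(x+2s\mathbf e_i)\big)
$$
is odd. By (4.3), its derivative at $s=0$ is $-A_i\partial_i\bar Z$. By (3.1), (2.5) and (2.7), the truncation error and its spatial gradient are $O(\Delta x^{2k})$. So it is controlled.

The second comes from $\nu$. By (2.1) and Lemma 2, its contribution to $\dot Z$ is
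$$
O\big(\nu\,\varepsilon^{-2}|[\![Z]\!]|/\Delta x\big)=O(\Delta x^{2k+1}),
$$
which is controlled.

The third arises when we subtract (4.3) for $\bar Z$ from (4.3) for $Z$ and apply Taylor's formula in $\mathcal Z$. The nonlinear remainder is $O(|z|^2/\Delta x)$, so it is controlled. Each linear term not displayed in (4.6) is a shift of $z$ times a uniformly Lipschitz coefficient. Indeed, each contains a factor $\Delta\bar Z/\Delta x$. Such terms are weakly controlled, and they become controlled after multiplication by $\varepsilon$.

It remains to examine these linear terms in the $n$-row, where $\Xi$ supplies no factor $\varepsilon$. Use (4.4), the form of the $n$-rows of $A_i$, and the bounds $\Delta^2\bar n=O(\Delta x^2)$ and $\mathsf T_i\bar Z=O(\Delta x^2)$. Each term then acts on $z_n$ only, or has a coefficient with a factor $\varepsilon$, or has a coefficient of size $O(\Delta x)$. In all three cases it is controlled. This proves (4.6).

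**Step 2: the weighted estimate.** Multiply (4.6) by $\Xi$. The term $(\partial_t\Xi)z$ is controlled.

The columns of $\Xi A_i$ and $\Xi M_i$ that act on $g,P,S$ are of class $\varepsilon\mathcal T$. Hence the commutators of these matrices with $\mathsf D_i$ and $\mathsf T_i$, applied to $z$, are controlled. We may therefore move the matrices inside the difference operators.

By the proof of Lemma 1, $z$ differs from a tangent vector by $O(|z|^2)$. Apply (2.6) and (4.2), and move the resulting matrices out again. This gives
$$
H\dot\xi=\sum_i\Big(-(v_iH+\varepsilon K_i)\mathsf D_i\xi+v_iJ^\top J\,\mathsf T_i\xi\Big)+R_1,\tag{4.7}
$$
with $R_1$ controlled.

All matrices in (4.7) are symmetric and uniformly Lipschitz. For such a matrix $\mathsf B$, skew-adjointness gives
$$
|\langle f,\mathsf B\mathsf D_if\rangle|+|\langle f,\mathsf B\mathsf T_if\rangle|\le C\|f\|^2.\tag{4.8}
$$
Each $\nabla_i\xi$ satisfies (4.7) with a weakly controlled remainder. Consequently
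$$
\frac d{dt}\Big(\langle H\xi,\xi\rangle+\sum_i\langle H\nabla_i\xi,\nabla_i\xi\rangle\Big)\le C\mathcal N(\mathcal N+\Delta x^{2k}).\tag{4.9}
$$

**Step 3: the unweighted estimate.** Let $\kappa_1=1+2\kappa\tau(1+|v|^2)$, and define
$$
\Lambda\,dZ=\big(\omega,\ \ dP-2\kappa\omega/\kappa_1,\ \ dS\big),\qquad\sigma=\Lambda z .
$$
The quantities $|z|$ and $|z_n|+|\sigma|$ are uniformly comparable. From (2.4),
$$
\Lambda A_i=v_i\Lambda+\mathcal T\,\Xi,\qquad\Lambda M_i=v_i\operatorname{diag}(\kappa_1,0,0)\Lambda+\mathcal T\,\Xi .
$$
The functions $\Xi\mathsf D_iz$ and $\Xi\mathsf T_iz$ are weakly controlled. So (4.6) yields
$$
\dot\sigma=\sum_iv_i\big(-\mathsf D_i+\operatorname{diag}(\kappa_1,0,0)\mathsf T_i\big)\sigma+R_0,
$$
with $R_0$ weakly controlled. By (4.8), $\frac d{dt}\|\sigma\|^2\le C\mathcal N(\mathcal N+\Delta x^{2k})$.

**Step 4: conclusion.** Let $\mathcal E$ be the sum of $\|\sigma\|^2$ and the energy in (4.9). It is comparable to $\mathcal N^2$, and
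$$
\frac d{dt}\sqrt{\mathcal E}\le C\big(\sqrt{\mathcal E}+\Delta x^{2k}\big).\tag{4.10}
$$
Gronwall's inequality gives $\|z\|\le C\Delta x^{2k}$, and hence $\max|z_j|\le C\Delta x^{2k-d/2}$.

Since $2k-d/2>2$, this improves (4.5) when $c$ is small. The estimate therefore holds on all of $[0,T]$. Finally, $\ln\rho$ and $\ln\theta$ are uniformly Lipschitz functions of $Z$. ∎

## 5 Time discretization

Put $\lambda=\Delta t/\Delta x$.

### 5.1 An obstruction for explicit schemes

Consider data depending on $x_1$ only, and a scheme
$$
U_j^{\rm new}=U_j-\lambda(\widehat F_{j+1/2}-\widehat F_{j-1/2}),\qquad\widehat F_{j+1/2}=\widehat F(U_{j-K+1},\dots,U_{j+K}).
$$
The flux is consistent and may depend on $\Delta x$ and $\Delta t$.

**Theorem 6.** *Fix $\Delta t$ and $N>4K$. Let $(\rho_*,v_*)$ be a constant state such that the number $d\lambda v_{*,1}$ is not an integer. For states with a common pressure $p$ and with $(\rho,v)$ near $(\rho_*,v_*)$, suppose that $\widehat F$ has a limit as $p\to0$. Suppose that this limit is differentiable at the constant state.*

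*Then there are smooth functions $\rho,v$, arbitrarily close to $\rho_*,v_*$ in any $C^s$ norm, with the following property. For every sufficiently small constant initial pressure $p$, the first step either leaves $\mathcal G$ or gives $\max_jp_j^{\rm new}\ge c$, where $c>0$ is independent of $p$.*

Thus the relative pressure error is unbounded on a family of data covered by Theorem 1.

*Proof.* At zero pressure $U=(y,|y|)$ with $y=(D,m)$. Let $y\mapsto y^{\rm new}$ be the limiting update. Suppose that $\sum_j|y_j^{\rm new}|=\sum_j|y_j|$ for all grid data near the constant $y_*$.

Let $n_*=y_*/|y_*|$, and let $\Pi_*$ be the projection onto $n_*^\perp$. The sum $\sum_jn_*\cdot y_j$ is conserved, and
$$
|y|-n_*\cdot y=\frac{|\Pi_*y|^2}{|y|+n_*\cdot y}.
$$
Hence the linearized update preserves $\sum_j|\Pi_*\delta y_j|^2$.

Restrict its symbol to $n_*^\perp$ and compose with $\Pi_*$. The result $\mathsf G(\vartheta)$ is a $d\times d$ matrix trigonometric polynomial of degree at most $K$. It is unitary at the $N$ grid frequencies. Since $N>4K$, it is unitary for every $\vartheta$.

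Its determinant is thus a trigonometric polynomial of modulus one, and therefore a monomial. The limiting flux of $y$ is $v_1y$, so consistency gives
$$
\mathsf G(\vartheta)=(1-\mathrm i\lambda v_{*,1}\vartheta)I+O(\vartheta^2).
$$
The exponent of the monomial is then $-d\lambda v_{*,1}$. This is not an integer, a contradiction.

Choose grid data near $y_*$ for which the two sums differ, and interpolate them trigonometrically. By energy conservation, as $p\to0$,
$$
\sum_jq(U_j^{\rm new})\longrightarrow\sum_j|y_j|-\sum_j|y_j^{\rm new}|\ne0 .
$$
If the limit is negative, the step leaves $\mathcal G$. If it is positive and the step stays in $\mathcal G$, then (2.2) gives the lower bound on the pressure. ∎

### 5.2 A conservative and uniformly accurate time step

Fix an explicit Runge–Kutta method of order $\mu$. At the old time level, call a pair *rough* if $|[\![Z]\!]|>\delta$. The other pairs are the edges of a graph, and $\operatorname{dist}$ denotes distance in that graph. For an edge $f=(L,R)$ put
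$$
V_f=r_L|[\![n]\!]|^2+p_L,
$$
using the old values. One step has three parts.

1. **Runge–Kutta step.** Delete the rough pairs and the triples containing them, and set $\chi=\nu=0$ elsewhere. Write the resulting system for $X=(D,m,DS)$. Keep $E$ as an additional unknown that does not enter the right side. One Runge–Kutta step gives $X^*$ and $E^*$. Let $\mathfrak e_j=E_j^*-E(X_j^*)$.

2. **Energy repair.** Start from the states $X^*$. Each node with $\mathfrak e_j\ne0$ sends this energy along a shortest path to an edge maximizing $2^{-\operatorname{dist}(j,f)}V_f$. The edges absorb what they have received, one after another, as follows.
   - If $|[\![n]\!]|\le K_0\varepsilon_L$ at the old level, add the energy to $E_L$ at fixed $D,m$.
   - Otherwise, replace $X_L,X_R$ by $X_L+s[\![X]\!]$, $X_R-s[\![X]\!]$. Choose $s\in[-\lambda,\lambda]$ so that $E(X_L)+E(X_R)$ changes by the amount received.

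3. **Rough pairs.** Apply one forward Euler step of (3.7) on the rough pairs, with $\chi=1$ and $\nu=0$.

**Theorem 7.** *There are $K_0,\lambda_0>0$, depending only on $k$, the Runge–Kutta method and the EOS, such that the following holds for $\lambda\le\lambda_0$. The step is well defined for all data in $\mathcal G$, keeps them in $\mathcal G$, and conserves $D$, $m$ and $E$ exactly. If also*
$$
\Delta t\le\Delta x^{1+(2k+2)/\mu},
$$
*then the estimates of Theorem 5 hold at all time levels, with constants that may also depend on the Runge–Kutta method.*

*Proof.* Measure time in units of $\Delta x$. Write $\mathcal O(a)$ for a function of $\lambda\in[0,\lambda_0]$ that is bounded, together with each of its derivatives, by a constant times $a$. A subscript $j$ on a state variable refers to its old value.

**The Runge–Kutta step.** By Lemmas 2 and 3 and induction over the stages, all stage values are physical for small $\lambda_0$. At each node they satisfy $Z-Z_j=\mathcal O(1)$, with $Z=Z_j$ at $\lambda=0$. The exact flow of the same system has these properties too. The two results agree to order $\mu$, so they differ by $O(\lambda^{\mu+1})$ in $Z$.

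Let $b_j=\varepsilon_j+\max_a|n_a-n_j|$, where $a$ ranges over the nodes on which $\mathfrak e_j$ depends. These lie at bounded distance from $j$. We claim that the stage values and final values entering $\mathfrak e_j$ satisfy
$$
n-n_j=\mathcal O(b_j).\tag{5.1}
$$
This is trivial if $b_j\ge1/2$. Otherwise, suppose that it holds for the earlier stages. By (3.6), their rates satisfy
$$
(h_j\dot D,\dot m)=r_j\big(\mathcal O(1)\,n_j+\mathcal O(b_j)\big).\tag{5.2}
$$
The old values of $(h_jD,m)$ have the same form, and hence so do its values at the next stage. Now $rn=(h_jD,m)+r_j\varepsilon_j\mathcal T$. Therefore the component of $n$ orthogonal to $n_j$ is $\mathcal O(b_j)$. Since $n\cdot n_j\ge1/2$, (5.1) follows.

Next consider
$$
\widetilde E:=E-\frac{h_j}{\gamma_j}D-v_j\cdot m=\frac r2|n-n_j|^2+p_j\mathcal T.\tag{5.3}
$$
By (2.1), its rate is $(n-n_j)\cdot(h_j\dot D,\dot m)+p_j\mathcal T$. Using (5.1), (5.2) and $(n-n_j)\cdot n_j=-\frac12|n-n_j|^2$, we find that $\widetilde E$ and its rate are both $\mathcal O(r_jb_j^2)$.

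The defect $\mathfrak e_j$ is unchanged when $E$ is replaced by $\widetilde E$, because their difference is linear in $X$. Hence $\mathfrak e_j=\mathcal O(r_jb_j^2)$. It also vanishes to order $\mu+1$ at $\lambda=0$, since the exact flow preserves the relation $E=E(X)$. Thus
$$
|\mathfrak e_j|\le C\lambda^{\mu+1}r_jb_j^2\le C\lambda^{\mu+1}\max_f2^{-\operatorname{dist}(j,f)}V_f .
$$
An isolated node has $\mathfrak e_j=0$.

**The repair.** Summing over $j$, we see that a selected edge $f$ receives at most $C\lambda^{\mu+1}V_f$ in absolute value. By its maximizing property and the triangle inequality, $V_{f'}\le CV_f$ for all edges $f'$ at bounded distance from $f$.

We verify the following by induction over the absorptions. Each absorption at an edge $f$ changes $Z$ at its ends by $O(\lambda^{\mu+1})$, and changes $n$ there by $O\big(\lambda^{\mu+1}(V_f/r_L)^{1/2}\big)$.

A node lies on at most $2kd$ edges. By (5.1) and the induction hypothesis, when $f$ is treated, its end states are within $O(\lambda)$ of their old values. Its jump $[\![n]\!]$ is within $O\big(\lambda(V_f/r_L)^{1/2}\big)$ of its old value.

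In the first case of the repair, $V_f\le Cp_L$. The assertion follows from (2.1) and (2.4).

In the second case, $V_f$ is comparable to $r_L|[\![n]\!]|^2$. By Lemma 2, during the exchange we have $|dZ/ds|\le C$ and $|dn/ds|\le C(|[\![n]\!]|+\varepsilon_L)$. So for $|s|\le\lambda\le\lambda_0$, the size of $[\![n]\!]$ stays within a factor two of its old value.

From (2.1), $\nabla_XE=((h-\theta S)/\gamma,\ v,\ \theta/\gamma)$. Applying (5.3) at both ends gives
$$
-(1-2s)\frac d{ds}(E_L+E_R)=[\![\nabla_XE]\!]\cdot[\![X]\!]=\tfrac12(r_L+r_R)|[\![n]\!]|^2+p_L\mathcal T\ge cV_f,
$$
provided $K_0$ is large and then $\lambda_0$ is small. The required $s$ therefore exists, is unique, and is $O(\lambda^{\mu+1})$. This completes the induction.

**Admissibility and conservation.** The states are admissible after the first two parts. The third part preserves $\mathcal G$ for small $\lambda_0$, by (3.8) and (2.3). The first part conserves the sums of $D$, $m$ and $E^*$. The repair restores every defect, and the third part is in flux form. Hence $D$, $m$ and $E$ are conserved.

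**Accuracy.** Under (4.5) there are no rough pairs. One step then differs from the semi-discrete flow with $\nu=0$ by $O(\lambda^{\mu+1})$ in $Z$ at every node. This changes the norm $\sqrt{\mathcal E}$ by at most
$$
C\lambda^{\mu+1}/\Delta x\le C\Delta t\,\Delta x^{2k}.
$$
Combine this with (4.10) on each time step. Gronwall's inequality and the continuation argument of Theorem 5 finish the proof. ∎

## 6 Conclusions

Conservation, entropy stability and preservation of the physical constraints are compatible with high-order relative accuracy that is uniform in the Lorentz factor and the temperature. The two-point flux (3.2) cancels the large terms in the pressure equation, and the three-point exchange supplies the stability needed in the weakly hyperbolic limit. Theorems 2 and 6 show that neither the EC flux of [1] nor smooth explicit conservative time stepping achieves this.

The results have the following limits. The error estimates concern smooth periodic solutions in exact arithmetic, and convergence through shocks is not proved. The entropy inequality is proved for the semi-discrete scheme only. The fully discrete method needs $\Delta t\le\Delta x^{1+a}$, where $a>0$ can be made arbitrarily small by raising the temporal order. Its energy repair has exponentially weighted range rather than a finite stencil. No numerical experiments are reported.
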